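# Separation along sets of large density and the Josefson–Nissenzweig property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marciszewski and Sobota used asymptotic density to characterize the bounded Josefson–Nissenzweig property for countable spaces with one non-isolated point. We give a density characterization for all Tychonoff spaces, with an optimal constant. We also show that their Katětov criterion is necessary and sufficient for all countable spaces, and for all realcompact spaces of cardinality less than non(𝒩). This cardinal bound is exact. The same method shows that every C\*-algebra with the Grothendieck property is 1-Grothendieck.

## 1. Introduction

All topological spaces are Tychonoff. We write $C_b(X)$ for the bounded continuous real functions on $X$. We write $M_f(X)$ for the finitely supported signed measures, with the variation norm, and $P_f(X)$ for the probability measures among them.

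A *BJN-sequence* is a sequence $\mu_n\in M_f(X)$ with $\|\mu_n\|=1$ and $\mu_n(f)\to0$ for all $f\in C_b(X)$. It is a *JN-sequence* if this holds for all continuous $f$. A space carrying such a sequence has the *bounded Josefson–Nissenzweig property* (BJNP), respectively the *JNP*.

These properties are equivalent to the presence of a complemented copy of $c_0$, with the pointwise topology, in $C_p^*(X)$, respectively in $C_p(X)$ [KMSZ, BKS]. For compact $K$ they coincide, and they imply that $C(K)$ is not a Grothendieck space [KSZ1].

Let $\bar d(A)=\limsup_N|A\cap[0,N)|/N$ and $\mathcal Z=\{A\subseteq\omega:\bar d(A)=0\}$. For an ideal $I$ on a set $S$, write $I\le_K\mathcal Z$ if some $h:\omega\to S$ satisfies $h^{-1}[A]\in\mathcal Z$ for all $A\in I$.

For a free filter $F$ on $\omega$ with dual ideal $F^*$, let $N_F=\omega\cup\{p_F\}$. The points of $\omega$ are isolated, and the neighbourhoods of $p_F$ are the sets $A\cup\{p_F\}$ with $A\in F$.

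### Known results

The main theorem of Marciszewski and Sobota [MS] is
$$N_F\text{ has the BJNP}\iff F^*\le_K\mathcal Z.\tag{MS}$$
Containing a copy of such an $N_F$ is therefore sufficient for the BJNP. A compact example in [MS, §7] shows that it is not necessary.

Filipów and Tryba [FT, §13] studied the two properties for disjoint unions and Mrówka-type spaces. Żuchowski [Ż] and Sobota and Żuchowski [SŻ] obtained analogues for the Nikodym property. Silber and Sobota [SS], building on [MSZ], characterized the compact spaces carrying a JN-sequence with supports of *bounded size*. These are the spaces containing a symmetric compactification of $\omega$. They point out that this does not characterize the JNP.

I know of no earlier topological characterization of the BJNP for all compact spaces, or for all countable spaces.

### New results

A *disjoint pair* in $X$ is a pair of sequences $\mathbf x=(x_n)$, $\mathbf y=(y_n)$ with disjoint ranges. Repetitions within each sequence are allowed. Put
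$$\operatorname{sep}(\mathbf x,\mathbf y)=\sup\big\{\bar d(A):\{x_n:n\in A\}\text{ and }\{y_n:n\in A\}\text{ are completely separated}\big\}.$$
In a normal space, two sets are completely separated exactly when their closures are disjoint.

**Theorem 1.** For every Tychonoff space $X$ the following are equivalent.

- **(a)** $X$ has the BJNP.
- **(b)** Some disjoint pair satisfies $\operatorname{sep}(\mathbf x,\mathbf y)<1$.
- **(c)** Some disjoint pair satisfies $\operatorname{sep}(\mathbf x,\mathbf y)\le 1/4$.
- **(d)** There are $c<1$ and norm-one $\mu_n\in M_f(X)$ with $\limsup_n|\mu_n(f)|\le c\|f\|_\infty$ for all $f\in C_b(X)$.

The constant $1/4$ cannot be lowered, even for compact $X$. Moreover, $X$ has the JNP if and only if (b) holds for a pair on whose ranges every continuous function on $X$ is bounded.

This strengthens (MS) already for the spaces $N_F$. Taking $x_n=h(n)$ and $y_n=p_F$, we see that $N_F$ has the BJNP as soon as
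$$\sup_{A\in F^*}\bar d(h^{-1}[A])<1\quad\text{for some }h:\omega\to\omega,$$
whereas (MS) asks for this supremum to be $0$.

Next we determine how far the Katětov criterion itself extends. For $x\in X$ let $I_x=\{A\subseteq X\setminus\{x\}:x\notin\overline A\}$. Then $I_x\le_K\mathcal Z$ says that some sequence of points $x_n\ne x$ *converges statistically* to $x$. That is, $\{n:x_n\notin U\}\in\mathcal Z$ for every neighbourhood $U$ of $x$.

Call $X$ *purely atomic* if every countably additive Baire probability measure on $X$ has the form $\sum_j a_j\delta_{x_j}$. A separable metrizable space is *universally null* if it carries no Borel probability measure vanishing on points. It is well known that the least size of a separable metrizable space that is not universally null is $\operatorname{non}(\mathcal N)$, the least size of a Lebesgue non-null set.

**Theorem 2.** If $X$ is purely atomic, then (a)–(d) are also equivalent to each of the following.

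- **(e)** $I_x\le_K\mathcal Z$ for some $x\in X$.
- **(f)** $X$ contains a copy of some $N_F$ with $F^*\le_K\mathcal Z$.

The purely atomic spaces include all countable spaces, all Lindelöf scattered spaces, and all realcompact spaces of size less than $\operatorname{non}(\mathcal N)$. They also include all spaces admitting a continuous injection into a universally null space.

Thus (MS) is the case of a countable space with one non-isolated point. For all the spaces listed, the sufficient condition of [MS] for a complemented copy of $c_0$ in $C_p^*(X)$ is also necessary.

**Theorem 3.** Every separable metrizable space that is not universally null has a finer zero-dimensional realcompact topology which has the BJNP and fails (e) and (f).

Consequently, a separable metrizable space is universally null if and only if (a)⇔(f) holds for all finer Tychonoff topologies. Also, the least size of a realcompact space satisfying (a) but not (f) is exactly $\operatorname{non}(\mathcal N)$.

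The method has a further application. A Banach space $E$ is *Grothendieck* if weak\* null sequences in $E^*$ are weakly null. Following Bendová [Be], $E$ is *1-Grothendieck* if every bounded sequence $(\varphi_n)$ in $E^*$ satisfies
$$\sup_{h\in B_{E^{**}}}\limsup_{k,l\to\infty}|h(\varphi_k-\varphi_l)|\le\sup_{a\in B_E}\limsup_{k,l\to\infty}|(\varphi_k-\varphi_l)(a)|.\tag{1}$$
She proved this for $\ell_\infty$ and showed that it is strictly stronger than the Grothendieck property. Lechner [Le] proved it for $C(K)$ when $K$ is totally disconnected and its clopen algebra is subsequentially complete. He left open, among other cases, compact F-spaces and von Neumann algebras. Krulišová [Kr] obtained a different quantitative property for von Neumann algebras.

**Theorem 4.** Every C\*-algebra with the Grothendieck property is 1-Grothendieck. In particular, all von Neumann algebras and all Grothendieck spaces $C(K)$ are 1-Grothendieck.

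## 2. Tools

The first lemma is a sequential version of orthogonal projection. Its proof is modelled on the projection theorem and on the energy arguments used in regularity lemmas.

**Lemma 5.** Let $E$ be a real vector space, and let $T_n:E\to H_n$ be linear maps into real Hilbert spaces with $\sup_n\|T_ng\|<\infty$ for each $g\in E$. Let $v_n\in H_n$ satisfy $\sup_n\|v_n\|<\infty$. Then there are $n_1<n_2<\cdots$ and $f_1,f_2,\ldots\in E$ such that, with $w_k=v_{n_k}-T_{n_k}f_k$:

1. $\langle w_k,T_{n_k}g\rangle\to0$ for every $g\in E$;
2. $\|T_{n_k}(f_k-f_j)\|^2\le5/j$ whenever $j\le k$. In particular, $\sup_k\|w_k\|<\infty$.

*Proof.* Put $q_n(f)=\|v_n-T_nf\|^2$. For infinite $M\subseteq\omega$ put
$$e(M)=\inf_{f\in E}\liminf_{n\in M}q_n(f)<\infty.$$
If $M'\setminus M$ is finite, then $e(M')\ge e(M)$.

Let $M_1=\omega$. Recursively choose $f_j\in E$ and an infinite $M_{j+1}\subseteq M_j$ with $q_n(f_j)<e(M_j)+1/j$ for all $n\in M_{j+1}$. Let $M$ be an infinite set almost contained in every $M_j$, and put $e=e(M)$. Then, for all $f\in E$ and all $j$,
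$$\liminf_{n\in M}q_n(f)\ge e,\qquad\limsup_{n\in M}q_n(f_j)\le e+1/j.\tag{2}$$

The parallelogram law gives
$$\|T_n(f_k-f_j)\|^2=2q_n(f_j)+2q_n(f_k)-4q_n\big((f_j+f_k)/2\big).$$
For $j\le k$, the upper limit of this along $M$ is at most $4/j$, by (2). So we can choose increasing $n_k\in M$ satisfying assertion 2.

Fix $g\in E$ and put $C=\sup_n\|T_ng\|$. For $t>0$,
$$\pm2t\langle v_n-T_nf_j,T_ng\rangle=q_n(f_j)-q_n(f_j\pm tg)+t^2\|T_ng\|^2.$$
Taking $t=j^{-1/2}$ and using (2), we get
$$\limsup_{n\in M}|\langle v_n-T_nf_j,T_ng\rangle|\le\frac{1+C^2}{2\sqrt j}.$$
By assertion 2, it follows that
$$\limsup_k|\langle w_k,T_{n_k}g\rangle|\le\frac{1+C^2}{2\sqrt j}+C\sqrt{5/j}.$$
Letting $j\to\infty$ proves assertion 1. ∎

**Proposition 6.** Let $\lambda_n\in P_f(X)$, and suppose that no BJN-sequence on $X$ is supported in $\bigcup_n\operatorname{supp}\lambda_n$. Then for arbitrary functions $s_n:\operatorname{supp}\lambda_n\to[-1,1]$ and every $\varepsilon>0$, there is a continuous $f:X\to[-1,1]$ with
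$$\int|s_n-f|\,d\lambda_n<\varepsilon\quad\text{for infinitely many }n.$$

*Proof.* Apply Lemma 5 to the natural maps $C_b(X)\to L_2(\lambda_n)$, with $v_n=s_n$. The finitely supported measures $\rho_k=(s_{n_k}-f_k)\lambda_{n_k}$ satisfy $\rho_k(g)\to0$ for all $g\in C_b(X)$. We must have $\|\rho_k\|\to0$, since otherwise normalizing a subsequence would give a BJN-sequence. Therefore
$$\limsup_k\int|s_{n_k}-f_j|\,d\lambda_{n_k}\le\sqrt{5/j}.$$
Take $j$ large and truncate $f_j$ to $[-1,1]$. Truncation does not increase the integrals. ∎

We also need a standard way of passing from measures to sequences.

**Lemma 7.** Let $S$ be a set and $\pi_k\in P_f(S)$. There is a sequence $(z_n)$ in $\bigcup_k\operatorname{supp}\pi_k$ such that, for every bounded $g:S\to\mathbb R$,
$$\limsup_N\frac1N\sum_{n<N}g(z_n)\le\limsup_k\pi_k(g).$$

*Proof.* Choose a finite word $W_k$ over $\operatorname{supp}\pi_k$ whose empirical distribution is within $1/k$ of $\pi_k$ in norm. Choose $r_k$ with $r_k|W_k|\ge k|W_{k+1}|$. Let $(z_n)$ consist of $r_1$ copies of $W_1$, then $r_2$ copies of $W_2$, and so on.

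Let $c>\limsup_k\pi_k(g)$. The average of $g$ over $W_k$ is less than $c$ for all large $k$. A long initial segment of $(z_n)$ thus consists of a fixed initial part, complete words with average less than $c$, and at most one incomplete word. The relative length of the incomplete word tends to $0$ by the choice of $r_k$. Hence the left-hand side is at most $c$. ∎

Finally, [MSZ, Theorem 1.2] says that any JN-sequence can be replaced by one with pairwise disjoint supports, all contained in the union of the original supports. Applying this in $\beta X$ gives the same statement for BJN-sequences on $X$.

## 3. Proof of Theorem 1

**(a)⇒(c).** Let $(\mu_n)$ be a disjointly supported BJN-sequence. Since $\mu_n(1)\to0$, we have $\|\mu_n^\pm\|\to1/2$. For large $n$ put $\alpha_n=\mu_n^+/\|\mu_n^+\|$ and $\beta_n=\mu_n^-/\|\mu_n^-\|$. Then $\alpha_n(f)-\beta_n(f)\to0$ for all $f\in C_b(X)$.

Apply Lemma 7 to the measures $\alpha_n\otimes\beta_n$ on $X\times X$, obtaining a sequence of pairs $(x_n,y_n)$. No $\operatorname{supp}\alpha_n$ meets any $\operatorname{supp}\beta_m$, so $(\mathbf x,\mathbf y)$ is a disjoint pair.

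Suppose that $f:X\to[0,1]$ is continuous, with $f(x_n)=1$ and $f(y_n)=0$ for $n\in A$. Using $g(x,y)=f(x)(1-f(y))$ in Lemma 7 gives
$$\bar d(A)\le\limsup_n\alpha_n(f)(1-\beta_n(f))=\limsup_n\beta_n(f)(1-\beta_n(f))\le\tfrac14.$$

**(c)⇒(b)** is trivial.

**(b)⇒(d).** Let $\sigma=\operatorname{sep}(\mathbf x,\mathbf y)<1$. The measures
$$\mu_N=\frac1{2N}\sum_{n<N}(\delta_{x_n}-\delta_{y_n})$$
have norm one, because the ranges are disjoint. Let $f\in C_b(X)$ with $\|f\|_\infty\le1$. The set $A=\{n:f(x_n)\ge\frac12,\ f(y_n)\le-\frac12\}$ has $\bar d(A)\le\sigma$. For $n\notin A$ we have $\frac12(f(x_n)-f(y_n))\le\frac34$. Hence $\limsup_N\mu_N(f)\le(3+\sigma)/4<1$. The same bound applies to $-f$.

**(d)⇒(a).** Write $\mu_n=s_n|\mu_n|$ with $s_n=\pm1$ on the support. Suppose that no BJN-sequence is supported in $\bigcup_n\operatorname{supp}\mu_n$. For $0<\varepsilon<1-c$, Proposition 6 gives $f$ with $\|f\|_\infty\le1$ and $\mu_n(f)>1-\varepsilon$ infinitely often. This contradicts (d).

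**The JNP.** By [MS, Lemma 5.2], the JN-sequences are exactly the BJN-sequences such that every continuous function on $X$ is bounded on the union of their supports. None of the constructions above leaves the union of the given supports or ranges. The assertion about the JNP follows.

**Optimality of $1/4$.** The space $K=\beta\omega\times\beta\omega$ has the JNP [KSZ2], while $\beta\omega$ does not [BKS]. We show that every disjoint pair in $K$ has $\operatorname{sep}(\mathbf x,\mathbf y)\ge1/4$.

Let $\lambda_N=\frac1{2N}\sum_{n<N}(\delta_{x_n}+\delta_{y_n})$, with marginals $\lambda_N^1$ and $\lambda_N^2$. Assign independent uniform random signs $s(u)$ and $t(v)$ to the points of the supports of these two marginals. The values of $(s\otimes t)(u,v)=s(u)t(v)$ at two distinct points are independent uniform signs. By averaging, there are sign functions $s_N,t_N$ such that at least $N/4$ indices $n<N$ satisfy
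$$(s_N\otimes t_N)(x_n)=1,\qquad(s_N\otimes t_N)(y_n)=-1.$$

Fix $\varepsilon>0$. Apply Proposition 6 in $\beta\omega$ to $(\lambda_N^1,s_N)$. Then apply it to $(\lambda_N^2,t_N)$ along the resulting infinite set of indices. We obtain continuous $f,g:\beta\omega\to[-1,1]$ such that $h=f\otimes g$ satisfies
$$\int|h-s_N\otimes t_N|\,d\lambda_N<2\varepsilon$$
for infinitely many $N$. For such $N$, at most $8\varepsilon N$ indices $n<N$ have the integrand exceeding $1/2$ at $x_n$ or at $y_n$. Thus the set $\{n:h(x_n)\ge\frac12,\ h(y_n)\le-\frac12\}$ has upper density at least $1/4-8\varepsilon$. Since $\varepsilon$ is arbitrary, $\operatorname{sep}(\mathbf x,\mathbf y)\ge1/4$. ∎

## 4. Proof of Theorem 2

The implication (f)⇒(e) is immediate. If $x_n\ne x$ and $(x_n)$ converges statistically to $x$, then $\frac12\big(\delta_x-\frac1N\sum_{n<N}\delta_{x_n}\big)$ is a BJN-sequence. So (f)⇒(e)⇒(a) holds in every space.

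To prove (a)⇒(f), let $X$ be purely atomic. Let $(\mu_n)$ be a disjointly supported BJN-sequence, and put $\lambda_n=|\mu_n|$.

**Step 1. If $g_j\in C_b(X)$ decrease pointwise to $0$, then $\sup_n\lambda_n(g_j)\to0$.**

This is a case of A. D. Alexandrov's classical theorem on weakly convergent sequences of measures. We include a proof.

Assume $0\le g_j\le1$, and suppose that $\sup_n\lambda_n(g_j)>2\varepsilon>0$ for all $j$. The open sets $U_j=\{g_j>\varepsilon\}$ decrease, and $\bigcap_j\overline{U_j}=\emptyset$. For each $j$, some $n$ satisfies $\lambda_n(U_j)>\varepsilon$. We can therefore choose increasing sequences $(j_k)$ and $(n_k)$ such that $\lambda_{n_k}(U_{j_k})>\varepsilon$ and $\overline{U_{j_{k+1}}}$ misses $\operatorname{supp}\lambda_n$ for all $n\le n_k$.

The open sets $O_k=U_{j_k}\setminus\overline{U_{j_{k+1}}}$ are pairwise disjoint and form a locally finite family. Choose continuous $h_k:X\to[-1,1]$ vanishing off $O_k$ with $\mu_{n_k}(h_k)>\varepsilon$. Note that $\mu_{n_k}(h_l)=0$ for $l>k$.

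Recursively choose signs $\epsilon_k$ with $|\mu_{n_k}(\sum_{l\le k}\epsilon_lh_l)|>\varepsilon$. Then $h=\sum_l\epsilon_lh_l$ belongs to $C_b(X)$, and $|\mu_{n_k}(h)|>\varepsilon$ for all $k$. This is a contradiction.

**Step 2. There are $\nu_k\in\operatorname{conv}\{\lambda_n:n\ge k\}$ converging on $C_b(X)$ to a probability measure $\mu$ concentrated on a countable subset of $X$.**

Work in $C_b(X)^*=C(\beta X)^*$ with the weak\* topology. The set
$$Q=\bigcap_k\overline{\operatorname{conv}}\{\lambda_n:n\ge k\}$$
is nonempty, compact and convex. By Step 1 and the Daniell–Stone theorem, each $\nu\in Q$ is given by a countably additive Baire probability measure on $X$. Since $X$ is purely atomic, $\nu$ is concentrated on a countable subset of $X$ when viewed as a Radon measure on $\beta X$.

Let $\Delta$ be the diagonal of $\beta X\times\beta X$, and put
$$\Phi(\nu)=\sum_x\nu(\{x\})^2=(\nu\otimes\nu)(\Delta)\qquad(\nu\in Q).$$
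The map $\nu\mapsto\nu\otimes\nu$ is weak\* continuous on $Q$, and $\Delta$ is closed. Hence $\Phi$ is upper semicontinuous. By the Baire category theorem, $\Phi$ has a point of continuity $\mu\in Q$. Since $Q$ is convex,
$$\sum_x\big(\nu(\{x\})-\mu(\{x\})\big)^2=2\Phi(\nu)+2\Phi(\mu)-4\Phi\Big(\frac{\nu+\mu}2\Big)\longrightarrow0$$
as $\nu\to\mu$ in $Q$. The left side vanishes only at $\nu=\mu$. So $\{\mu\}$ is the intersection of countably many basic neighbourhoods of $\mu$ in $Q$. Consequently there are $u_1,u_2,\ldots\in C_b(X)$ such that $\mu$ is the only $\nu\in Q$ with $\nu(u_i)=\mu(u_i)$ for all $i$.

Choose $\nu_k\in\operatorname{conv}\{\lambda_n:n\ge k\}$ with $|\nu_k(u_i)-\mu(u_i)|<1/k$ for $i\le k$. Every cluster point of $(\nu_k)$ lies in $Q$ and agrees with $\mu$ on every $u_i$. By compactness, $\nu_k\to\mu$.

**Step 3. There are $x\in X$ and $\theta_j\in P_f(X\setminus\{x\})$ with $\theta_j(U)\to1$ for every neighbourhood $U$ of $x$.**

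Pick $x$ with $a=\mu(\{x\})>0$. The supports of the $\lambda_n$ are disjoint, so $\nu_k(\{x\})=0$ for large $k$.

Choose a decreasing sequence of continuous $g_j:X\to[0,1]$ with $g_j(x)=1$ and $\mu(g_j)<a+1/j$. For this it suffices to make $g_j$ vanish on a large enough finite set of the other atoms. Choose increasing $k_j$ with $\nu_{k_j}(\{x\})=0$ and $\nu_{k_j}(g_j)>a/2$. Put $\theta_j=g_j\nu_{k_j}/\nu_{k_j}(g_j)$.

Given $U$, take a continuous $u:X\to[0,1]$ with $u(x)=0$ and $u=1$ off $U$. For each fixed $i$,
$$\limsup_j\theta_j(X\setminus U)\le\frac2a\lim_j\nu_{k_j}(ug_i)=\frac2a\,\mu(ug_i)\le\frac2{ai}.$$
Now let $i\to\infty$.

**Step 4. Construction of a copy of $N_F$.**

Recursively choose open neighbourhoods $V_1\supseteq V_2\supseteq\cdots$ of $x$ and increasing indices $j_k$ such that
$$\theta_{j_k}(V_k)>\tfrac12\quad\text{and}\quad\overline{V_{k+1}}\cap D_k=\emptyset,\qquad\text{where }D_k=V_k\cap\operatorname{supp}\theta_{j_k}.$$
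Let $D=\bigcup_kD_k$. The open set $X\setminus\overline{V_{k+1}}$ contains $D_k$ and meets $D\cup\{x\}$ in a finite set. So every point of $D$ is isolated in $D\cup\{x\}$.

The conditional measures $\pi_k=\theta_{j_k}(\,\cdot\mid D_k)$ satisfy $\pi_k(X\setminus U)\to0$ for every neighbourhood $U$ of $x$. By Lemma 7, some sequence in $D$ converges statistically to $x$. The traces on $D$ of the neighbourhoods of $x$ therefore form a free filter $F$ with $F^*\le_K\mathcal Z$. The subspace $D\cup\{x\}$ is a copy of $N_F$, which proves (f).

**The listed classes are purely atomic.**

Suppose first that $\pi$ is a continuous injection of $X$ into a universally null space. The image under $\pi$ of a Baire probability measure is concentrated on a countable set. The preimage of that set is countable, has full measure, and its singletons are zero sets. So $X$ is purely atomic.

Next suppose that $X$ is realcompact and that all its continuous images in $\mathbb R^\omega$ are universally null. This covers realcompact spaces of size less than $\operatorname{non}(\mathcal N)$, and in particular countable spaces. It also covers Lindelöf scattered spaces, whose continuous metrizable images are well known to be countable.

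A Baire probability measure on $X$ is the sum of an atomless measure and countably many multiples of $\{0,1\}$-valued measures. The latter are Dirac measures, by Hewitt's characterization of realcompactness.

Suppose the atomless part is nonzero. For each $n$, take a finite Baire partition of $X$ into sets to which this part gives measure less than $1/n$. All these sets belong to the $\sigma$-algebra generated by a single continuous map $\pi:X\to\mathbb R^\omega$. Each fibre of $\pi$ lies in one member of each partition, so it is null. Hence $\pi[X]$ carries a nonzero finite Borel measure vanishing on points, a contradiction. ∎

## 5. Proof of Theorem 3

The construction combines two classical devices: density filters, as in lifting theory, and the algebra of Jordan measurable sets, which Schachermayer used in his study of the Grothendieck property.

Let $M$ be separable metrizable, with a Borel probability measure $\mu$ vanishing on points. Let $\mathcal P_n$ be the finite partition generated by the first $n$ members of a countable base. Call the members of these partitions *cells*.

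The union of the null cells is null. We make it a clopen discrete part of the new space, and construct the topology on the rest. We may thus assume that every cell has positive measure. Every cell is then infinite.

Let $P_n(x)$ be the cell of $\mathcal P_n$ containing $x$, so that $\bigcap_nP_n(x)=\{x\}$. The cells form a clopen base of a finer topology $\tau_0$ with the same Borel sets. Interiors, closures and boundaries below refer to $\tau_0$.

**The topology.** Let $\mathcal J$ be the algebra of Borel sets with null boundary. For each $x$, choose an ultrafilter $\mathcal U_x$ of $\mathcal J$ extending the proper filter
$$\{J\in\mathcal J:\mu(J\mid P_n(x))\to1\}.$$
Put $\widehat J=\{x:J\in\mathcal U_x\}$. The map $J\mapsto\widehat J$ is a Boolean homomorphism, and
$$\operatorname{int}J\subseteq\widehat J\subseteq\overline J.\tag{3}$$
The sets $\widehat J$ form a clopen base of a topology $\tau$, which refines $\tau_0$ by (3). The space $(M,\tau)$ is realcompact, since it maps continuously and bijectively onto a separable metrizable space [GJ, 8.18].

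**The BJNP holds.** Choose distinct points $a_P,b_P$ in each cell $P$, and put
$$\mu_n=\frac12\sum_{P\in\mathcal P_n}\mu(P)(\delta_{a_P}-\delta_{b_P}).$$
Then $\|\mu_n\|=1$. Let $f$ be bounded and $\tau$-continuous, and let $\varepsilon>0$. Let $G_n$ be the union of the cells of $\mathcal P_n$ on which $f$ oscillates by at most $\varepsilon$. The sets $G_n$ increase to a set $G$.

For each $x$ there is $J\in\mathcal U_x$ such that $f$ oscillates by at most $\varepsilon$ on $\widehat J$. By (3), $\operatorname{int}J\subseteq G$. The boundary of $J$ is null and $M\setminus J\notin\mathcal U_x$, so
$$\limsup_n\mu(G\mid P_n(x))\ge\limsup_n\mu(J\mid P_n(x))>0.$$
By the martingale convergence theorem, $\mu(G\mid P_n(x))\to1_G(x)$ almost everywhere. Hence $\mu(G)=1$. Since
$$|\mu_n(f)|\le\varepsilon+\|f\|_\infty\,\mu(M\setminus G_n),$$
it follows that $(\mu_n)$ is a BJN-sequence.

**Conditions (e) and (f) fail.** Suppose that $x_n\ne x$ and $(x_n)$ converges statistically to $x$ in $\tau$. Put $\nu_N=\frac1N\sum_{n<N}\delta_{x_n}$. We have $\nu_N(P_m(x))\to1$ for each $m$, and each $\nu_N$ has finite support missing $x$. So there are increasing sequences $(m_j)$ and $(N_j)$ with
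$$\nu_{N_j}(R_j)>\tfrac23,\qquad\text{where }R_j=P_{m_j}(x)\setminus P_{m_{j+1}}(x).$$

The boundary of $J=\bigcup_jR_{2j}$ is contained in $\{x\}$, so $J\in\mathcal J$. By (3), the $\tau$-clopen set $\widehat J$ differs from $J$ at most at $x$. Therefore $\nu_N(J)=\nu_N(\widehat J)$ converges. But $\nu_{N_j}(J)>2/3$ for even $j$, and $\nu_{N_j}(J)<1/3$ for odd $j$. This contradiction shows that (e) fails, and hence so does (f).

The two stated consequences follow by combining this construction with Theorem 2. ∎

## 6. Proof of Theorem 4

**Lemma 8.** Let $E$ be a real Grothendieck space, and let $T_n:E\to H_n$ be uniformly bounded operators into real Hilbert spaces. For every $b\in E^{**}$ and $\varepsilon>0$, there is $a\in E$ with $\|T_n^{**}b-T_na\|<\varepsilon$ for infinitely many $n$.

*Proof.* Apply Lemma 5 with $v_n=T_n^{**}b$. The functionals $T_{n_k}^*w_k$ are weak\* null, hence weakly null. Evaluating $b$ on them gives $\langle w_k,v_{n_k}\rangle\to0$. For fixed $j$,
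$$\|w_k\|^2=\langle w_k,v_{n_k}\rangle-\langle w_k,T_{n_k}f_j\rangle-\langle w_k,T_{n_k}(f_k-f_j)\rangle.$$
Thus $\limsup_k\|w_k\|^2\le\sqrt{5/j}\,\sup_k\|w_k\|$ for every $j$, and so $\|w_k\|\to0$. It follows that $\limsup_k\|v_{n_k}-T_{n_k}f_j\|\le\sqrt{5/j}$. Take $a=f_j$ for large $j$. ∎

Let $A$ be a C\*-algebra with the Grothendieck property. To control the norm of the approximant, we use the device from the proof of Kaplansky's density theorem.

**Claim.** If $\psi_n\in B_{A^*}$, $h\in B_{A^{**}}$ and $\varepsilon>0$, then some $c\in B_A$ satisfies $|\psi_n(c)-h(\psi_n)|<2\varepsilon$ for infinitely many $n$.

*Proof.* Realize $A^{**}$ on the Hilbert space $H$ of the universal representation. Then $\psi_n=\langle\,\cdot\,\xi_n,\eta_n\rangle$ for some vectors with $\|\xi_n\|,\|\eta_n\|\le1$.

The self-adjoint part $E$ of $M_2(A)$ is a real Grothendieck space, being isomorphic to a complemented real subspace of $A^4$. Its bidual is the self-adjoint part of $M_2(A^{**})$, acting on $H\oplus H$.

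The function
$$q(t)=\frac{2t}{1+t^2}=(t+i)^{-1}+(t-i)^{-1}$$
maps $\mathbb R$ into $[-1,1]$ and restricts to a homeomorphism of $[-1,1]$. So there is $b\in E^{**}$ with
$$q(b)=\begin{pmatrix}0&h^*\\h&0\end{pmatrix}.$$

Put $\zeta_n=(\xi_n,0)$. Define $T_n:E\to H^4$, with $H^4$ regarded as a real Hilbert space, by
$$T_na=\big(a(b+i)^{-1}\zeta_n,\ a(b-i)^{-1}\zeta_n\big).$$
These operators are uniformly bounded. The same formula is weak\*-to-weak continuous on $E^{**}$, so it defines $T_n^{**}$. Take $a\in E$ as in Lemma 8.

We have the resolvent identity
$$(a\pm i)^{-1}-(b\pm i)^{-1}=(a\pm i)^{-1}(b-a)(b\pm i)^{-1},$$
and $\|(a\pm i)^{-1}\|\le1$. Hence $\|(q(a)-q(b))\zeta_n\|<2\varepsilon$ for infinitely many $n$.

Since $q(0)=0$, the contraction $q(a)$ belongs to $M_2(A)$. Its lower left entry $c\in B_A$ satisfies $\|(c-h)\xi_n\|<2\varepsilon$ for those $n$. This proves the claim. ∎

Now let $(\varphi_n)$ be bounded in $A^*$. After scaling, assume $\|\varphi_n\|\le1/2$. Let $t$ be smaller than the left side of (1). There are $h\in B_{A^{**}}$ and $k_n,l_n\ge n$ with $|h(\varphi_{k_n}-\varphi_{l_n})|>t$ for all $n$. Applying the claim to $\psi_n=\varphi_{k_n}-\varphi_{l_n}$ shows that the right side of (1) is at least $t-2\varepsilon$, for every $\varepsilon>0$. This proves (1).

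Von Neumann algebras are Grothendieck by Pfitzner's theorem [Pf]. The case of real $C(K)$ follows by complexification, since the real and complex spaces $C(K)$ are 1-Grothendieck simultaneously [Le, Proposition 2.1]. ∎

## References

- **[BKS]** T. Banakh, J. Kąkol, W. Śliwa, *Josefson–Nissenzweig property for $C_p$-spaces*, arXiv:1809.07054.
- **[Be]** H. Bendová, *Quantitative Grothendieck property*, arXiv:1309.4684.
- **[FT]** R. Filipów, J. Tryba, *Path of pathology*, arXiv:2501.00503.
- **[GJ]** L. Gillman, M. Jerison, *Rings of Continuous Functions*, Van Nostrand, 1960.
- **[KMSZ]** J. Kąkol, W. Marciszewski, D. Sobota, L. Zdomskyy, *On complemented copies of the space $c_0$ in spaces $C_p(X\times Y)$*, arXiv:2007.14723.
- **[KSZ1]** J. Kąkol, D. Sobota, L. Zdomskyy, *Grothendieck $C(K)$-spaces and the Josefson–Nissenzweig theorem*, Fund. Math. (2023).
- **[KSZ2]** J. Kąkol, D. Sobota, L. Zdomskyy, *On complementability of $c_0$ in spaces $C(K\times L)$*, Proc. Amer. Math. Soc. (2024).
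- **[Kr]** H. Krulišová, *C\*-algebras have a quantitative version of Pełczyński's property (V)*, arXiv:1605.04900.
- **[Le]** J. Lechner, *1-Grothendieck $C(K)$ spaces*, arXiv:1511.02202.
- **[MS]** W. Marciszewski, D. Sobota, *The Josefson–Nissenzweig theorem and filters on $\omega$*, arXiv:2204.01557.
- **[MSZ]** W. Marciszewski, D. Sobota, L. Zdomskyy, *On sequences of finitely supported measures related to the Josefson–Nissenzweig theorem*, arXiv:2303.03809.
- **[Pf]** H. Pfitzner, *Weak compactness in the dual of a C\*-algebra is determined commutatively*, Math. Ann. 298 (1994).
- **[SS]** Z. Silber, D. Sobota, *Symmetric compactifications of the integers and separable quotients of spaces $C_p(X)$*, arXiv:2609.18904.
- **[SŻ]** D. Sobota, T. Żuchowski, *The Nikodym and Grothendieck properties of Boolean algebras and rings related to ideals*, arXiv:2510.19744.
- **[Ż]** T. Żuchowski, *The Nikodym property and filters on $\omega$*, arXiv:2403.07484.
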